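\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{qn}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ip}{\operatorname{ip}}

\begin{document}

\title{Partitioning the hypercube into geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A geodesic in the hypercube $Q_n$ has at most $n+1$ vertices, so at least
$\lceil 2^n/(n+1)\rceil$ geodesics are needed to cover $Q_n$. We show that, for
all sufficiently large $n$, this many are enough, and that they can be chosen
to be disjoint. This determines the isometric path number of $Q_n$ in all large
dimensions. More generally, if $q\ge2$ is fixed and $n$ is large, then the
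Hamming graph $H(n,q)$ can be partitioned into geodesics of any prescribed
sizes, provided that these are at most $n+1$ and add up to $q^n$.
\end{abstract}

\section{Introduction}\label{sec:intro}

The perfect codes of Hamming~\cite{Hamming} are among the best known partitions
of the hypercube. Recall that $Q_n$ is the graph on $\{0,1\}^n$ whose edges
join words at Hamming distance $1$. If $n+1$ is a power of $2$, then the
Hamming code splits $V(Q_n)$ into stars with $n+1$ vertices each. Answering a
question of Rogers, Ramras~\cite{Ramras} proved that in the same dimensions the
stars can be replaced by other trees, and in particular by shortest paths
between opposite vertices. Both results depend on the fact that $n+1$ divides
$2^n$.

Our subject is what happens to such paths in all the other dimensions. A
\emph{geodesic}, or \emph{isometric path}, in a graph is a shortest path between
its two ends, and its \emph{size} is its number of vertices. The \emph{isometric
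path number} $\ip(H)$ of a graph $H$, also called its geodesic cover number, is
the least number of geodesics that cover $V(H)$. It was introduced by
Fitzpatrick~\cite{Fitzpatrick} in connection with the game of cops and robbers,
in which one cop can guard a geodesic~\cite{AignerFromme}. Since $Q_n$ has
diameter $n$, we have
\begin{equation}\label{eq:lower}
    \ip(Q_n)\ge\left\lceil\frac{2^n}{n+1}\right\rceil.
\end{equation}

\begin{qn}\label{qn:main}
    What is the isometric path number of $Q_n$?
\end{qn}

This question was studied in 2001 by Fitzpatrick, Nowakowski, Holton and
Caines~\cite{FNHC}. They showed that \eqref{eq:lower} is tight when $n+1$ is a
power of $2$, which also follows from Ramras' theorem. To our knowledge, the
answer has not been found for any other infinite family of dimensions, and the
problem was recently recorded as open by Manuel, Klav\v{z}ar, Prabha and
Arokiaraj~\cite{MKPA}; see also the survey~\cite{Manuel}. An approximate answer
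follows from the work of Goddyn and Gvozdjak~\cite{GoddynGvozdjak}, who found a
Hamilton cycle of $Q_n$ on which no coordinate changes twice among any
$n-3\log_2n$ consecutive vertices. Cutting up this cycle shows that
\eqref{eq:lower} is correct up to a factor of $1+O((\log n)/n)$. The resulting
additive error is exponential in $n$.

The question also makes sense over larger alphabets. The \emph{Hamming graph}
$H(n,q)$ is the Cartesian product of $n$ copies of $K_q$, so that $Q_n=H(n,2)$.
Pan and Chang~\cite{PanChang} determined the isometric path number of every
product of two or three complete graphs.

There is a parallel line of work on covering the hypercube with copies of a
fixed graph. Let $H$ be an induced subgraph of some hypercube.
Gruslys~\cite{Gruslys} proved that induced copies of $H$ partition every large
$Q_n$ when $|H|$ is a power of $2$. Without this assumption, Gruslys and
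Letzter~\cite{GruslysLetzter} showed that only polynomially many vertices need
be left uncovered. In these theorems a copy of $H$ occupies a bounded number of
coordinates, and all the others provide room for manoeuvre. In
Question~\ref{qn:main} there is no such room: in a cover attaining
\eqref{eq:lower}, all but at most $n$ of the paths must use every coordinate.
We prove that the counting bound is nevertheless exact.

\begin{thm}\label{thm:main}
    For every $q\ge2$ there exists $n_0$ such that, for all $n\ge n_0$, the
    vertices of $H(n,q)$ can be partitioned into $\lceil q^n/(n+1)\rceil$
    geodesics. In particular,
    \[
        \ip(Q_n)=\left\lceil\frac{2^n}{n+1}\right\rceil
    \]
    for all sufficiently large $n$.
\end{thm}

This answers Question~\ref{qn:main} for all but finitely many $n$. It also
shows that, in these dimensions, nothing is lost by requiring the geodesics to
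be disjoint.

\section{Overview of the proof}\label{sec:overview}

Throughout the paper $q\ge2$ is fixed, $n$ is large in terms of $q$, and
$N=n+1$. Implicit constants depend only on $q$. We identify the vertex set of
$H(n,q)$ with the group $G=\Z_q^n$, with standard basis $e_1,\dotsc,e_n$, and
we write $\sigma:G\to\Z_q$ for the sum of the coordinates. The \emph{steps} of
a sequence $x_1,\dotsc,x_\ell$ in an abelian group are the differences
$x_{i+1}-x_i$. A \emph{staircase} is a sequence in $G$ whose steps are distinct
members of the standard basis. Every staircase is a geodesic, so
Theorem~\ref{thm:main} is a special case of the following result.

\begin{thm}\label{thm:sizes}
    Let $q\ge2$ and let $n$ be sufficiently large. If
    $\ell_1,\dotsc,\ell_M\in\{1,\dotsc,n+1\}$ have sum $q^n$, then $\Z_q^n$ can
    be partitioned into staircases of sizes $\ell_1,\dotsc,\ell_M$.
\end{thm}

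The usual way to build a partition of $G$ is to pass to a quotient, as one does
for the Hamming code. Let $\phi:G\to B$ be a surjective homomorphism with
kernel $K$. If $\phi$ is injective on a staircase $S$, then the translates
$S+\kappa$, where $\kappa\in K$, partition $\phi^{-1}(\phi(S))$. We will use a
quotient of polynomial size, in which there is a great deal of freedom.
However, divisibility will usually force us to leave some points of $B$
uncovered, and each of them stands for exponentially many points of $G$.

We will therefore move the uncovered points until they form new staircases.
Let $x$ be an interior point of a staircase, entered by the step $e_i$ and left
by the step $e_j$. To \emph{flip} $x$ is to exchange these two steps. The result
is a staircase in which $x$ has been replaced by $x+e_j-e_i$, and we call
$e_j-e_i$ the \emph{displacement} of $x$. Thus a flip moves one unit of cover
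between two points at distance $2$. The technique of chaining such moves along
paths that lead to a few fixed vertices is taken from
Gruslys~\cite[Section~3]{Gruslys}, who applies it to weights modulo a power of
$2$. Our moves have to preserve a genuine packing, so we build them into the
packing in advance, in the spirit of the absorbing method~\cite{RRS}.

A \emph{transfer system} consists of a rooted forest $F$, whose vertices are
points of $B$, and a family $\cS$ of disjoint staircases, with the following
properties.
\begin{enumerate}
    \item[(i)] The map $\phi$ is a bijection from $\bigcup\cS$ to the set of
        all points of $B$ that are not roots of $F$.
    \item[(ii)] The points of $\bigcup\cS$ that lie over vertices of $F$ are
        interior to their staircases, and no two of them are consecutive.
    \item[(iii)] If $x$ is a non-root vertex of $F$, and $s_x$ is the
        displacement of the point over $x$, then the parent of $x$ is
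        $x+\phi(s_x)$.
\end{enumerate}
We define $\Delta(x)=0$ if $x$ is a root, and $\Delta(x)=s_x+\Delta(x')$ if $x$
has parent $x'$. So $\Delta(x)$ is the total displacement on the way from $x$
to its root. By a \emph{leaf} we mean a non-root vertex with no children.

\begin{obs}\label{obs:transfer}
    Let $(F,\cS)$ be a transfer system with set of roots $Z$. Let $\cP$ be a
    set of leaves, and for each $p\in\cP$ let $P_p\subset\phi^{-1}(p)$. If the
    sets $P_p+\Delta(p)$ partition $\phi^{-1}(Z)$, then
    $G\setminus\bigcup_{p\in\cP}P_p$ has a partition consisting of $|K|$
    staircases of size $|S|$ for each $S\in\cS$.
\end{obs}

\begin{proof}
    By (i), the translates of the members of $\cS$ by elements of $K$ partition
    $G\setminus\phi^{-1}(Z)$. For a vertex $x$ of $F$, let
    $X_x\subset\phi^{-1}(x)$ be the union of the sets
    $P_p+\Delta(p)-\Delta(x)$, taken over those $p\in\cP$ that are equal to $x$
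    or descend from $x$. By hypothesis this union is disjoint, and it is all of
    $\phi^{-1}(x)$ if $x$ is a root.

    For every non-root vertex $x$, flip all the points of $X_x$. By (ii), these
    flips do not interfere with each other. If $x\notin\cP$, then the points
    that arrive in $\phi^{-1}(x)$ are those of the sets $X_y+s_y$, where $y$ is
    a child of $x$, and these sets partition $X_x$. Hence every point over $x$
    ends up covered exactly once, whether or not $x$ is a root. Over a leaf
    $p\in\cP$, the set $P_p$ is vacated and nothing arrives.
\end{proof}

The main work is to construct transfer systems in which we can prescribe the
leaves, their total displacements and the sizes of the staircases.

\begin{lem}\label{lem:key}
    For all sufficiently large $n$ there exist a surjective homomorphism
    $\phi:G\to B$ whose kernel $K$ satisfies $\sigma(K)=\Z_q$, staircases
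    $T_1,\dotsc,T_{N^3}$ of size $N$, and points $z_1,\dotsc,z_{N^2}\in B$ with
    the following properties. The points $z_i$ and the $N^4$ images of the
    points of the $T_g$ are all distinct. Moreover, suppose that we are given
    \begin{itemize}
        \item an integer $r$ with $0\le r\le N^2$, and a list of integers in
            $(N/2,N]$ with sum $|B|-r$;
        \item a set $\cP\subset\bigcup_g\phi(T_g)$ and, for each $p\in\cP$, a
            vector $v_p\in G$ such that $\sigma(v_p)=0$ and
            $p+\phi(v_p)\in\{z_1,\dotsc,z_r\}$.
    \end{itemize}
    Then there is a transfer system with roots $z_1,\dotsc,z_r$, whose
    staircases have the listed sizes, in which every $p\in\cP$ is a leaf with
    $\Delta(p)=v_p$.
\end{lem}

We construct $\phi$ in Section~\ref{sec:quotient} and finish the proof of
Lemma~\ref{lem:key} in Section~\ref{sec:system}. First we show how the lemma
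gives the theorem. The staircases that do not come from the quotient will be
translates of initial segments of the $T_g$.

\begin{proof}[Proof of Theorem~\ref{thm:sizes}]
    A staircase can be cut into two, so we may replace two prescribed sizes by
    their sum whenever this sum is at most $N$. We may thus assume that at most
    one term of the list is less than or equal to $N/2$. Take $\phi$, the $T_g$
    and the $z_i$ from Lemma~\ref{lem:key}, and let $K_0=K\cap\ker\sigma$, so
    that $|K|=q|K_0|$. Suppose that the size $\ell$ is prescribed
    $M_\ell|K|+M'_\ell$ times, where $0\le M'_\ell<|K|$. Note that $M_\ell=0$
    for $\ell\le N/2$. Put $r=|B|-\sum_\ell\ell M_\ell$. Since $q^n=|B||K|$, we
    have
    \[
        r|K|=\sum_\ell\ell M'_\ell,
    \]
    and therefore $0\le r\le N^2$.

    Fix a maximal chain of subgroups of $K_0$. It has at most $n\log_2q$
    inclusions, each of index at most $q$. Hence every non-negative integer
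    below $|K_0|$ is a sum of at most $qn\log_2q$ orders of subgroups in the
    chain. Express $\lfloor M'_\ell/q\rfloor$ in this way, repeat every term
    $q$ times, and add fewer than $q$ terms equal to $1$ to reach $M'_\ell$.
    Doing this for every $\ell$, we get a list of at most $N^3$ pairs
    $(\ell(g),L_g)$, where $L_g$ belongs to the chain, such that
    \[
        \sum_{g\,:\,\ell(g)=\ell}|L_g|=M'_\ell\qquad\text{for every }\ell.
    \]
    Each pair with $|L_g|>1$ occurs a multiple of $q$ times. We order the list
    so that $|L_g|$ is non-increasing.

    Let $T'_g$ be a translate, by an element of $K$, of the first $\ell(g)$
    points of $T_g$. List the points of $T'_1,T'_2,\dotsc$ in order as
    $x_1,x_2,\dotsc$. Since $\sigma(K)=\Z_q$, we can choose the translations so
    that $\sigma(x_i)\equiv i\pmod q$ for every $i$. If $x_i$ belongs to
    $T'_g$, put $P_i=x_i+L_g$. The sets $P_i$ lie in distinct fibres of $\phi$.
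    Their union is partitioned by the staircases $T'_g+\kappa$ with
    $\kappa\in L_g$, and exactly $M'_\ell$ of these have size $\ell$.

    The indices $i$ for which $|P_i|$ takes a given value greater than $1$ form
    an interval whose length is divisible by $q$. The same is true for the
    value $1$, because $\sum_i|P_i|=r|K|$ is divisible by $q$. It follows that,
    for each $c\in\Z_q$, the sets $P_i$ with $i\equiv c$ have total size
    $r|K_0|$. On the other hand, the points over $z_1,\dotsc,z_r$ with
    coordinate sum $c$ form $r$ cosets of $K_0$. Go through the sets $P_i$ with
    $i\equiv c$ in order, and for each of them choose a translate $P_i+v_i$
    among these points, disjoint from the translates chosen before. This is
    possible because the unused points always form a union of cosets of the
    current subgroup $L_g$. At the end, no points are left.

    Altogether, the sets $P_i+v_i$ partition $\phi^{-1}(\{z_1,\dotsc,z_r\})$,
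    and $\sigma(v_i)=0$ for every $i$. Apply Lemma~\ref{lem:key} to the points
    $\phi(x_i)$, the vectors $v_i$, and the list that contains $M_\ell$ copies
    of each $\ell$. By Observation~\ref{obs:transfer}, the complement of
    $\bigcup_iP_i$ has a partition with $M_\ell|K|$ staircases of each size
    $\ell$, as required.
\end{proof}

\section{Constructing the quotient}\label{sec:quotient}

Let $m$ be the least multiple of $5$ such that $q^{m/5}\ge N^7$. Thus
$m=\Theta(\log N)$, and any quantity of the form $m^{O(1)}$ is smaller than any
fixed positive power of $N$. Let $Y=\Z_q^m$, with standard basis
$f_1,\dotsc,f_m$. Splitting this basis into five equal consecutive blocks, we
write $Y=Y_0\oplus Y_1\oplus\dotsb\oplus Y_4$. Let $A$ be the smallest power of
$\Z_q$ that has at least $m^4$ elements. Our quotient is
\[
    B=A\oplus Y.
\]
Note that $|B|\le N^{36}$.

The cosets of $A$ are called \emph{cells}, and we identify them with the
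elements of $Y$. Two cells are \emph{close} if they differ in at most one
coordinate. The cosets of $A\oplus Y_0$ are called \emph{slabs}, and two slabs
are \emph{close} if some cell of one is close to some cell of the other. Every
cell is close to at most $qm$ cells, itself included, and the same holds for
slabs.

Put $B_k=A\oplus\langle f_k\rangle$ and $D=\bigcup_{k=1}^mB_k\setminus\{0\}$, so
that $|D|=m^{O(1)}$. Two distinct points lie in close cells if and only if
their difference belongs to $D$. A \emph{cycle} is a cyclic sequence of
distinct points of $B$ whose steps belong to $D$. Its \emph{profile} is the
vector $\pi\in\Z^D$ that records how many times each step occurs. Clearly,
$\sum_d\pi_dd=0$. We write $[d]$ for the basis vector of $\Z^D$ corresponding
to $d$.

A path in $B$ is the image of a staircase precisely when it uses each step $d$
at most as often as $d$ occurs among $\phi(e_1),\dotsc,\phi(e_n)$. We therefore
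need exact control over profiles. Call a vector in $\Z^D$ \emph{elementary} if
it has the form
\[
    [x+y]-[x]-[x'+y]+[x'],
\]
where $x,x',y,x+y,x'+y$ are non-zero elements of a single group $B_k$. The
negative of an elementary vector is elementary.

\begin{lem}\label{lem:lattice}
    If $\zeta\in\Z^D$ satisfies $\sum_d\zeta_d=0$ and $\sum_d\zeta_dd=0$, then
    $\zeta$ is a sum of at most $4\|\zeta\|_1$ elementary vectors.
\end{lem}

\begin{proof}
    For each $y\in D$, fix $x_y\in A\setminus\{0,-y\}$ and put
    $\delta(y)=[x_y+y]-[x_y]$. Also put $\delta(0)=0$. Whenever $x$ and $x+y$
    are non-zero elements of $B_k$, the vector $[x+y]-[x]-\delta(y)$ is
    elementary or zero. Given $y,y'\in B_k$, choose
    $x\in A\setminus\{0,-y,-y-y'\}$. The identity
    \[
        \bigl([x+y]-[x]\bigr)+\bigl([x+y+y']-[x+y]\bigr)=[x+y+y']-[x]
    \]
    shows that we can \emph{merge} $\delta(y)+\delta(y')$ into $\delta(y+y')$
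    at the cost of at most three elementary vectors.

    Fix $a\in A\setminus\{0\}$. As $\sum_d\zeta_d=0$, the vector $\zeta$ is a
    sum of $\|\zeta\|_1$ terms $\pm([d]-[a])$. Replace each of them by
    $\delta(\pm(d-a))$, at the cost of at most one elementary vector. The
    arguments of the new terms add up to $\sum_d\zeta_d(d-a)=0$. Assign each
    term to a value of $k$ for which its argument lies in $B_k$, and merge the
    terms assigned to the same $k$. The remaining arguments still have sum
    zero, and their $Y$-components are multiples of different basis vectors, so
    they all lie in $A$. We can therefore merge them into $\delta(0)=0$. In
    total there are at most $\|\zeta\|_1$ merges.
\end{proof}

A \emph{switch} in a cycle is a sequence of four consecutive points that lie in
one coset of some $B_k$. Its \emph{type} is the triple of its steps, so there
are $m^{O(1)}$ possible types. To \emph{apply} a switch is to exchange its two
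middle points. This gives another cycle on the same set, and the change in the
profile depends only on the type. Every elementary vector is the total change
produced by two switches. Indeed, with the notation above, choose
$b\in B_k\setminus\{0,y,-x,-x'\}$ and take
\[
    (-x,0,y,b)\mapsto(-x,y,0,b)
    \qquad\text{and}\qquad
    (-x',y,0,b)\mapsto(-x',0,y,b).
\]

It will thus be enough to find cycles that have roughly the right profile and
many switches. We will first decide which cells they visit, and then choose the
actual points at random. A \emph{tour} is a cyclic sequence of cells in which
consecutive cells are close. Its terms are called \emph{visits}, and
repetitions are allowed. For $u\in Y$ with at most one non-zero coordinate, let
$D_u$ be the set of elements of $D$ with $Y$-component $u$. The \emph{expected
profile} of a tour assigns to each $d\in D_u$ the number of steps of the tour
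equal to $u$, divided by $|D_u|$.

Take a cyclic de Bruijn sequence of order $4$ over $\Z_q$, that is, a cyclic
word in which every word of length $4$ occurs exactly once
(see~\cite{Knuth}). Write it out starting with $0000$, and append three zeros.
This gives a word $\omega_1\dotsc\omega_\lambda$ of length $\lambda=q^4+3$,
which begins and ends with $0$ and contains every word of length $4$. Each
non-zero element of $\Z_q$ occurs exactly $q^3$ times among its steps. The
\emph{excursion} from a cell $y$ in direction $k$ is the sequence of cells
$y+\omega_1f_k,\dotsc,y+\omega_\lambda f_k$.

\begin{lem}\label{lem:random}
    Suppose that we are given at most $|B|$ tours, each having more than $N/2$
    and at most $N$ visits. Some points of $B$ are \emph{marked}, and some
    visits are \emph{pinned} to distinct marked points in their cells. Suppose
    that no cell has more unpinned visits than unmarked points, and that every
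    tour makes at most $\sqrt N$ visits to cells containing a marked point.
    Then the unpinned visits can be assigned distinct unmarked points in their
    cells so that every tour becomes a cycle with the following properties.
    \begin{enumerate}
        \item[(a)] Its profile differs from the expected profile of the tour by
            at most $N^{2/3}$ in each coordinate.
        \item[(b)] If the tour contains a family of disjoint excursions with at
            least $N/m^2$ in each direction, then the cycle contains a family
            of disjoint switches, free of marked points, with at least
            $N^{3/4}$ of each type.
    \end{enumerate}
\end{lem}

\begin{proof}
    Independently in each cell, choose a uniformly random injection from the
    unpinned visits to the unmarked points. Fix a tour. If a step $u$ of this
    tour joins cells without marked points, then the corresponding step of the
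    cycle is uniformly distributed on $D_u$. So the mean of each coordinate of
    the profile is within $2\sqrt N$ of the expected profile.

    For (b), discard the at most $\sqrt N$ excursions that visit a cell with a
    marked point. Assign each type to a value of $k$ for which its steps lie in
    $B_k$, and share the excursions in direction $k$ evenly among the types
    assigned to $k$. Every excursion given to a type contains four consecutive
    visits whose steps are the $Y$-components of that type. Select one such
    quadruple from each excursion. It becomes a switch of the required type
    with probability at least $|A|^{-4}$. Hence the mean number of successes
    for each type is at least $N/m^{O(1)}$.

    We now use McDiarmid's inequality~\cite{McDiarmid}: if $X$ is a function of
    at most $N$ independent random variables, each of which can change $X$ by
    at most $C$, then
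    \[
        \mathbb P\bigl(|X-\mathbb EX|\ge\tau\bigr)\le2\exp\bigl(-2\tau^2/(NC^2)\bigr).
    \]
    Each count considered above depends on the injections in at most $N$ cells,
    and we may take $C=2|A|$. With $\tau=N^{3/5}$, the bound is smaller than
    any fixed negative power of $N$. There are only $N^{O(1)}$ counts over all
    the tours, so with positive probability all of them are within $N^{3/5}$ of
    their means.
\end{proof}

We will often list the elements of $Y$ in \emph{Gray order}, by which we mean
the modular Gray code~\cite{Knuth}. This list starts at $0$, and its $i$th step
is $f_k$, where $q^{k-1}$ is the largest power of $q$ dividing $i$. After $i$
steps the $k$th coordinate is
$\lfloor i/q^{k-1}\rfloor-\lfloor i/q^k\rfloor$ modulo $q$. These coordinates
determine the base $q$ digits of $i<q^m$, so the list contains each element of
$Y$ once. Among any $W$ consecutive steps, $f_k$ occurs
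$(q^{1-k}-q^{-k})W+O(1)$ times. Also, any $N$ consecutive cells lie in one slab
or in two close slabs, since the slab changes only once in $|Y_0|$ steps. We
define the Gray order on a coordinate subgroup of $Y$ in the same way.

Next we fix the approximate profile of our cycles. The numbers below are those
that arise, in Section~\ref{sec:system}, from walking back and forth along the
Gray order and making $t$ excursions in each direction from each cell. Let
$t=\lfloor|A|/(2m\lambda)\rfloor$. For non-zero $u\in\langle f_k\rangle$, put
\[
    \theta_u=(q^{1-k}-q^{-k})\bigl(\mathbf 1_{u=f_k}+\mathbf 1_{u=-f_k}\bigr),
    \qquad
    h_u=2\left\lfloor\frac{N(tq^3+\theta_u)}{2|A|}\right\rfloor.
\]
Then $h_u$ is even and $h_u=h_{-u}=\Theta(N/m)$. Since $(q-1)q^3\le\lambda$ and
$\sum_u\theta_u\le2$, we have $\sum_{u\ne0}h_u\le2N/3$. Put
$h_0=N-\sum_{u\ne0}h_u$, and let $\mu_d=h_u/|D_u|$ for $d\in D_u$. Every
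$\mu_d$ is at least $N/m^{O(1)}$. The images of the staircases $T_g$ should
have about this profile, but they must be spread thinly over the slabs.

\begin{lem}\label{lem:thin}
    There is a cycle $\Gamma$ with $N$ points whose profile $\nu$ satisfies
    $|\nu_d-\mu_d|\le N^{2/3}$ for all $d\in D$. Moreover, each point of
    $\Gamma$ can be given an \emph{anchor}, which is a cell in $Y_1$ close to
    the cell of that point, so that every anchor is used $O(m)$ times.
\end{lem}

\begin{proof}
    Let $h=\frac12\min_{u\ne0}h_u=\Theta(N/m)$. The anchors will be the first
    $h$ elements of $Y_1$ in Gray order. Start with the tour that walks through
    them and back again. It uses each non-zero step $u$ at most $h_u$ times,
    as many times as $-u$, and an even number of times if $u=-u$. By repeatedly
    replacing a visit $y$ to an anchor with $y,y+u,y$, we can make every
    non-zero step $u$ occur exactly $h_u$ times. Then we replace a visit $y$ to
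    an anchor with $y,y$, and do this $h_0$ times. We spread all these
    insertions evenly over the anchors, and we anchor each inserted visit at
    the corresponding $y$. The original visits are anchored at their own cells.
    Every anchor is used $O(N/h)=O(m)$ times.

    The resulting tour has $N$ visits and expected profile $\mu$. A cell is
    close to $O(m)$ anchors, so it is visited $O(m^2)$ times, which is less
    than $|A|$. Now apply Lemma~\ref{lem:random} with no marked points.
\end{proof}

We can now define the objects named in Lemma~\ref{lem:key}. Fix
$a_0\in A\setminus\{0\}$ and delete from $\Gamma$ one step equal to $a_0$. This
leaves a path with $n$ steps. Let $\phi:G\to B$ be the homomorphism that sends
$e_i$ to the $i$th of these steps, and call $\phi(e_i)$ the \emph{colour} of
the index $i$. The numbers of indices of the various colours form the vector
$\nu-[a_0]$. In particular, every $d\in D$ is the colour of at least
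$N/m^{O(1)}$ indices, and $\phi$ is surjective. Taking indices $i,j,j'$ with
colours $d,d',d+d'\in A\setminus\{0\}$, we get an element $e_i+e_j-e_{j'}$ of
the kernel $K$ with coordinate sum $1$. So $\sigma(K)=\Z_q$.

Since $|Y_2|\ge N^7$, we can greedily choose
$\gamma_1,\dotsc,\gamma_{N^3}\in Y_2$, any two of which differ in at least three
coordinates. The $Y_2$-component of a point of $\Gamma$ has at most one
non-zero coordinate, so the translates $\Gamma+\gamma_g$ are disjoint. Let
$T_g$ be a staircase with steps $e_1,\dotsc,e_n$ whose image is
$\Gamma+\gamma_g$. We translate the anchors along with the points. All anchors
then lie in $Y_1\oplus Y_2$, and each is still used $O(m)$ times. Distinct
anchors lie in distinct slabs, so every slab contains $O(m^2)$ points of
$\bigcup_g\phi(T_g)$. Finally, let $y^*$ be the last element of $Y_3$ in Gray
order, choose distinct $c_1,\dotsc,c_{N^2}\in Y_4$, and let $z_i$ be any point
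of the cell $y^*+c_i$ that lies outside $\bigcup_g\phi(T_g)$.

To control total displacements, we need one fact about $K_0=K\cap\ker\sigma$.
Call a pair of indices \emph{usable} if their colours lie in a common $B_k$ and
are neither equal nor opposite. A \emph{toggle} consists of two usable pairs
$(i,j)$ and $(i',j')$ such that $\phi(e_j-e_i)=\phi(e_{j'}-e_{i'})$. Its
\emph{value} is $(e_{j'}-e_{i'})-(e_j-e_i)$, which belongs to $K_0$.

\begin{lem}\label{lem:toggles}
    There is a list of at most $N^2$ toggles such that every element of $K_0$
    is the sum of the values of a sublist.
\end{lem}

\begin{proof}
    Let $K_1$ be the subgroup generated by the values of all toggles. It is
    enough to show that $K_1=K_0$. Indeed, some set of at most $n\log_2q$
    values then generates $K_0$, and we can list each of the corresponding
    toggles $q-1$ times.

    If $i$ and $i'$ have the same colour $d$, choose $j$ with colour in
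    $A\setminus\{0,\pm d\}$. The toggle formed by $(i,j)$ and $(i',j)$ shows
    that $e_i-e_{i'}\in K_1$. Now fix an index $i(d)$ of each colour $d$, and
    define a homomorphism $\psi:\Z^D\to G$ by $\psi([d])=e_{i(d)}$. Given an
    elementary vector with parameters $x,x',y\in B_k$, choose $y'\in B_k$ such
    that
    \[
        x+y'\notin\{0,\pm x,\pm(x+y)\}
        \qquad\text{and}\qquad
        x'+y'\notin\{0,\pm x',\pm(x'+y)\}.
    \]
    The elementary vector equals
    \[
        \bigl([x+y']-[x]-[x'+y']+[x']\bigr)
        +\bigl([x+y]-[x+y']-[x'+y]+[x'+y']\bigr),
    \]
    and $\psi$ maps each of the two brackets to the value of a toggle. Hence
    $\psi$ maps every elementary vector into $K_1$.

    Any $\kappa\in K_0$ can be written as $\sum_ib_ie_i$ with integers $b_i$
    whose sum is zero. The vector $\zeta=\sum_ib_i[\phi(e_i)]$ satisfies the
    hypotheses of Lemma~\ref{lem:lattice}, so $\psi(\zeta)\in K_1$. The
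    difference $\kappa-\psi(\zeta)$ is an integer combination of vectors
    $e_i-e_{i'}$ with $i$ and $i'$ of the same colour. Therefore
    $\kappa\in K_1$.
\end{proof}

\section{Constructing a transfer system}\label{sec:system}

We are ready to prove Lemma~\ref{lem:key}. We first build the forest, together
with the two neighbours that each non-root vertex will have on its path. These
points will be sparse in every slab. We then cover $B$, apart from the roots,
with cycles that pass through them in the prescribed way.

\begin{proof}[Proof of Lemma~\ref{lem:key}]
    Let $\phi$, the $T_g$ and the $z_i$ be as in Section~\ref{sec:quotient},
    and let $r$, the list of sizes, $\cP$ and the $v_p$ be given.

    \medskip\noindent\emph{The forest.}
    A \emph{site} is a cell whose $Y_0$-component is zero. Every slab contains
    exactly one site, and two sites are close if and only if their slabs are.
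    For $1\le i\le r$, the $i$th \emph{trunk} is the sequence of sites
    $y+y^*+c_i$, where $y$ runs through $Y_1\oplus Y_2$ in Gray order. Its
    first site contains $z_i$. Now let $p\in\cP$ have anchor $\alpha$, and
    suppose that $p+\phi(v_p)=z_i$. The \emph{route} of $p$ starts with the
    sites $\alpha+y$, where $y$ runs through $Y_3$ in Gray order. It then
    follows a shortest sequence of close sites from $\alpha+y^*$ to
    $\alpha+y^*+c_i$, which is on the $i$th trunk. Every site lies on at most
    one trunk. It also lies on only $O(m)$ routes, because the
    $(Y_1\oplus Y_2)$-component of each site on a route is the anchor of that
    route.

    For each $p\in\cP$ and each toggle in the list of
    Lemma~\ref{lem:toggles}, choose a site on the route of $p$, so that no two
    of the chosen sites are close. This can be done greedily: there are at most
    $N^6$ choices to make, each rules out at most $qm$ sites, and every route
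    has at least $N^7$ sites.

    The forest $F$ has the following shape. Each trunk has one vertex in each
    of its sites. The first of these is the root $z_i$, and each of the others
    is a child of its predecessor. Each route also has its own vertex in each
    of its sites. The first vertex on the route of $p$ is the parent of $p$,
    and each later one is the parent of its predecessor. The last one is a
    child of the trunk vertex in the same site. We make one modification. If a
    site was chosen for $p$ and the toggle $(i,j),(i',j')$, then we replace the
    vertex of the route of $p$ in that site by three successive vertices
    $x,x',x''$. Here $x$ and $x''$ lie in the site, $x'$ is the parent of $x$,
    $x''$ is the parent of $x'$, and
    \[
        x'=x+\phi(e_j-e_i).
    \]
    We call $x$ \emph{special}, and all other non-root vertices
    \emph{ordinary}. Note that every vertex and its parent lie in close cells.

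    A \emph{corner} at a non-root vertex $x$ is a triple $(x^-,x,x^+)$ of
    distinct points whose two steps belong to $D$, and for which $x^-+x^+-x$ is
    the parent of $x$. At a special vertex $x$ we reserve the two corners
    \[
        \bigl(x-\phi(e_i),\,x,\,x+\phi(e_j)\bigr)
        \qquad\text{and}\qquad
        \bigl(x-\phi(e_{i'}),\,x,\,x+\phi(e_{j'})\bigr).
    \]
    Since both pairs are usable, each of these triples together with $x'$
    consists of four distinct points. At an ordinary vertex $x$ with parent
    $x'$ we reserve one corner of the form $(x-d,\,x,\,x'+d)$, where $d\in A$.
    As $x\ne x'$, the values of $d$ for which its two ends coincide form either
    the empty set or a coset of a proper subgroup of $A$. So at least half of
    all values of $d$ give distinct ends.

    We still have to choose the actual points. Every new vertex, and every end
    of a reserved corner, lies in a cell close to the site from which it
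    arises; for the corner at $p\in\cP$ this site is the anchor of $p$. Each
    site gives rise to $O(m)$ points. Therefore, however we make the choices,
    every slab contains $O(m^2)$ of these points, even when we include $\cP$
    and the roots. Since $|A|\ge m^4$, we can proceed greedily. We first choose
    the vertices of $F$, placing each special vertex together with its parent
    and the ends of its two corners. We then choose the corners at the ordinary
    vertices. At each stage the newly placed points avoid all earlier ones,
    including $\cP$ and the roots. In this way the vertices of $F$ are
    distinct, corners at different vertices are disjoint, and no corner
    contains a root.

    \medskip\noindent\emph{The displacements.}
    We label the two steps of every reserved corner with indices of the
    corresponding colours. At a special vertex the labels are $(i,j)$ and
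    $(i',j')$. At the ordinary vertices we choose them greedily, so that two
    vertices of $F$ in close slabs never share a label. This condition already
    holds for the special vertices, no two of which lie in close slabs. At each
    later stage $O(m^3)$ indices are forbidden, while there are at least
    $N/m^{O(1)}$ indices of each colour. The two labels of a corner are
    different, since a vertex differs from its parent.

    Once we have settled on a single corner at $x$, with labels $(i,j)$ in this
    order, we put $s_x=e_j-e_i$. Then $x+\phi(s_x)$ is the parent of $x$.
    Provisionally take the first corner at every special vertex, and define
    $\Delta$ accordingly. For $p\in\cP$ we have $\phi(\Delta(p))=\phi(v_p)$ and
    $\sigma(\Delta(p))=0=\sigma(v_p)$, so $v_p-\Delta(p)\in K_0$. Changing to
    the second corner at a special vertex on the route of $p$ adds the value of
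    its toggle to $\Delta(p)$, and has no effect on the other members of $\cP$.
    By Lemma~\ref{lem:toggles}, we can select the corners so that
    $\Delta(p)=v_p$ for every $p\in\cP$.

    Discard the corners that were not selected. Mark the roots
    $z_1,\dotsc,z_r$ and all points of the remaining corners. Every slab
    contains $O(m^2)$ marked points.

    \medskip\noindent\emph{The tours.}
    To each cell $y$ we attach the following \emph{pieces}, which are sequences
    of visits that begin and end at $y$.
    \begin{itemize}
        \item For each $k$, there are $t$ copies of the excursion from $y$ in
            direction $k$.
        \item For each corner $(x^-,x,x^+)$ with $x$ in the cell $y$, there is
            the sequence $y,y^-,y,y^+,y$, where $y^\pm$ is the cell of $x^\pm$.
            Its three middle visits are pinned to $x^-,x,x^+$.
        \item There are single visits to $y$. Their number is chosen so that
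            the total number of visits to $y$, over the pieces attached to all
            cells, equals the number of non-root points in $y$.
    \end{itemize}
    By translation invariance, the excursions visit each cell exactly
    $tm\lambda\le|A|/2$ times. The pieces of the second kind visit each cell
    $O(m^2)$ times. So every cell gets at least $|A|/3$ single visits. Also, in
    every cell the number of unpinned visits equals the number of unmarked
    points.

    The \emph{weight} of $y$ is the total number of visits in the pieces
    attached to $y$. It equals $|A|+O(m^2)$, and it is exactly $|A|$ if $y$
    contains no marked point. The weights add up to $|B|-r$. Every piece has at
    most $\lambda$ visits and every cell has at least $\lambda$ single visits.
    Hence, for any integer between $0$ and the weight of $y$, some set of
    pieces attached to $y$ has exactly that many visits. Going through the
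    cells in Gray order, we can therefore divide the pieces into groups whose
    numbers of visits are the listed sizes. Each group consists of all the
    pieces attached to $y_2,\dotsc,y_{W-1}$ and a non-empty set of the pieces
    attached to each of $y_1$ and $y_W$, for some consecutive cells
    $y_1,\dotsc,y_W$.

    We turn each group into a tour. Set aside a single visit to each of
    $y_2,\dotsc,y_{W-1}$, concatenate the other pieces in the order of their
    cells, and then return from $y_W$ to $y_1$ through the visits that were set
    aside.

    Consider such a tour, with $\ell$ visits. The cells $y_1,\dotsc,y_W$ lie in
    one slab or in two close slabs. Consequently, the tour contains $O(m^2)$
    corners, and all their labels are distinct. The tour visits only $O(m)$
    slabs, so it makes $O(m^3|A|)\le\sqrt N$ visits to cells with marked
    points. Only $O(m^2)$ of the cells $y_i$ have weight different from $|A|$,
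    so $W=\ell/|A|+O(1)$. In each direction the tour has $tW+O(t)$ excursions
    among its pieces, and this is more than $N/m^2$. The tour traverses each
    step of the sequence $y_1,\dotsc,y_W$ once forwards and once backwards.
    Therefore a non-zero step $u$ occurs
    \[
        (tq^3+\theta_u)W+O(t+m^2)=\frac\ell Nh_u+O(|A|)
    \]
    times. By subtraction, the zero step occurs $(\ell/N)h_0+O(m|A|)$ times. So
    the expected profile is within $m^{O(1)}$ of $(\ell/N)\mu$ in each
    coordinate.

    \medskip\noindent\emph{The staircases.}
    Apply Lemma~\ref{lem:random}. We obtain a partition of
    $B\setminus\{z_1,\dotsc,z_r\}$ into cycles of the listed sizes, in which
    every corner appears as three consecutive points. Fix one of these cycles,
    with $\ell$ points and profile $\pi$. By Lemmas~\ref{lem:random}(a)
    and~\ref{lem:thin}, we have $|\pi_d-(\ell/N)\nu_d|\le3N^{2/3}$ for all $d$.

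    We choose a target profile $\pi^*$ as follows. Put
    \[
        \rho_d=q\left\lfloor\frac{(N-\ell)\nu_d}{qN}\right\rfloor
        \qquad\text{and}\qquad
        c=N-\ell-\sum_d\rho_d,
    \]
    so that $0\le c\le q|D|$. Choose $a_1,\dotsc,a_c\in A\setminus\{0\}$, one
    at a time, keeping the partial sums $a_0+\dotsb+a_i$ non-zero. Let
    $b=a_0+\dotsb+a_c$ and
    \[
        \pi^*=\nu-\rho-[a_0]-\dotsb-[a_c]+[b].
    \]
    Then $\sum_d\pi^*_d=\ell$. Also $\sum_d\pi^*_dd=0$, because $\nu$ is the
    profile of a cycle and every $\rho_d$ is divisible by $q$. Each coordinate
    of $\pi^*$ is within $m^{O(1)}$ of the corresponding coordinate of
    $(\ell/N)\nu$. Thus $\pi^*-\pi$ satisfies the hypotheses of
    Lemma~\ref{lem:lattice}, and $\|\pi^*-\pi\|_1\le4|D|N^{2/3}$. It follows
    that $\pi^*-\pi$ is the total change produced by at most
    $32|D|N^{2/3}<N^{3/4}$ switches. By Lemma~\ref{lem:random}(b), our cycle
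    contains disjoint switches of the required types that avoid all marked
    points. Applying them, we get a cycle with profile $\pi^*$ that has the
    same points and the same corners.

    This cycle has at least $N/m^{O(1)}$ steps equal to $b$, so we can delete
    one that does not belong to a corner. Since $\pi^*-[b]\le\nu-[a_0]$ in
    every coordinate, the remaining path uses each step $d$ at most as many
    times as there are indices of colour $d$. We can therefore label its steps
    with distinct indices of the right colours, extending the labels already
    given to the corners. Starting at any point of $G$ over the first point of
    the path, take the step $e_i$ for each successive label $i$. This produces
    a staircase that $\phi$ maps bijectively onto the path.

    Let $\cS$ be the family of staircases obtained from all the cycles. They
    have the listed sizes, and property (i) holds. Property (ii) holds because
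    the corners are disjoint and none of their steps was deleted. The
    displacement of the point over a non-root vertex $x$ is the vector $s_x$
    chosen above. This gives (iii), and it shows that $\Delta(p)=v_p$ for every
    $p\in\cP$.
\end{proof}

\section{Concluding remarks and open problems}

Theorem~\ref{thm:sizes} also solves the corresponding problems for cycles. A
cycle in $Q_n$ is \emph{isometric} if distances along it agree with distances
in $Q_n$. Such a cycle has at most $2n$ vertices, so both numbers in the next
statement are best possible.

\begin{prop}\label{prop:cycles}
    For all sufficiently large $n$, the hypercube $Q_n$ contains
    $\lfloor2^{n-1}/n\rfloor$ disjoint isometric cycles of length $2n$, and its
    vertices can be covered by $\lceil2^{n-1}/n\rceil$ isometric cycles.
\end{prop}

\begin{proof}
    Write $\bar x$ for the complement of a binary word $x$. If
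    $x_1,\dotsc,x_n$ is a geodesic in $Q_{n-1}$, then $x_n=\bar x_1$, and
    \[
        (x_1,0),\dotsc,(x_n,0),(\bar x_1,1),\dotsc,(\bar x_n,1)
    \]
    is a cycle in $Q_n$. Any $n$ consecutive edges of this cycle have distinct
    directions, so it is isometric. Disjoint geodesics give disjoint cycles,
    and a cover of $Q_{n-1}$ gives a cover of $Q_n$. By
    Theorem~\ref{thm:sizes}, we can partition $Q_{n-1}$ into
    $\lfloor2^{n-1}/n\rfloor$ geodesics of size $n$ and at most one shorter
    geodesic. For the covering statement, extend the shorter one to size $n$.
\end{proof}

Our proof needs a small power of $n$ to exceed a large power of $\log n$, so
the value of $n_0$ that it gives is very large. Question~\ref{qn:main} thus
remains open for finitely many dimensions, and we know of no obstruction in any
of them.

\begin{qn}
    Is $\ip(Q_n)=\lceil2^n/(n+1)\rceil$ for every positive integer $n$?
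\end{qn}

For products of complete graphs of different orders, some assumption on the
dimension is necessary. Pan and Chang~\cite{PanChang} showed that
$K_2\mathbin{\square}K_2\mathbin{\square}K_s$ misses the counting bound by one
for every odd $s\ge3$. Our argument uses the fact that all the coordinates take
values in the same group, which allows us to choose their images in $B$ freely.
We expect that this restriction can be removed, together with the dependence of
$n_0$ on $q$.

\begin{conj}
    There exists $n_0$ such that, for all $n\ge n_0$ and all
    $q_1,\dotsc,q_n\ge2$, the vertices of
    $K_{q_1}\mathbin{\square}\dotsb\mathbin{\square}K_{q_n}$ can be partitioned
    into $\lceil q_1\dotsm q_n/(n+1)\rceil$ geodesics.
\end{conj}

Finally, let us return to other trees. When $n+1$ is a power of $2$, stars and
paths both partition $Q_n$, but in other dimensions they behave very
differently. For even $n$, the Johnson bound~\cite{Johnson} shows that $Q_n$
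contains at most $2^n/(n+2)$ disjoint copies of $K_{1,n}$, so exponentially
many vertices must be left uncovered. It seems plausible that only vertices of
large degree can cause such a loss.

\begin{qn}
    Let $C$ be fixed and let $n$ be sufficiently large. If $T$ is a tree with
    $n+1$ vertices and maximum degree at most $C$, must $Q_n$ contain
    $\lfloor2^n/(n+1)\rfloor$ disjoint isometrically embedded copies of $T$?
\end{qn}

\begin{thebibliography}{99}

\bibitem{AignerFromme}
M.~Aigner and M.~Fromme, \emph{A game of cops and robbers}, Discrete Appl.
Math. \textbf{8} (1984), 1--12.

\bibitem{Fitzpatrick}
S.~L. Fitzpatrick, Ph.D. thesis, Dalhousie University, 1997.

\bibitem{FNHC}
S.~L. Fitzpatrick, R.~J. Nowakowski, D.~A. Holton and I.~Caines, \emph{Covering
hypercubes by isometric paths}, Discrete Math. \textbf{240} (2001), 253--260.

\bibitem{GoddynGvozdjak}
L.~Goddyn and P.~Gvozdjak, \emph{Binary Gray codes with long bit runs},
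Electron. J. Combin. \textbf{10} (2003), R27.

\bibitem{Gruslys}
V.~Gruslys, \emph{Decomposing the vertex set of a hypercube into isomorphic
subgraphs}, arXiv:1611.02021 (2016).

\bibitem{GruslysLetzter}
V.~Gruslys and S.~Letzter, \emph{Almost partitioning the hypercube into copies
of a graph}, arXiv:1612.04603 (2016).

\bibitem{Hamming}
R.~W. Hamming, \emph{Error detecting and error correcting codes}, Bell System
Tech. J. \textbf{29} (1950), 147--160.

\bibitem{Johnson}
S.~M. Johnson, \emph{A new upper bound for error-correcting codes}, IRE Trans.
Inform. Theory \textbf{8} (1962), 203--207.

\bibitem{Knuth}
D.~E. Knuth, \emph{The Art of Computer Programming}, vol.~4A, Addison-Wesley,
2011, Section 7.2.1.1.

\bibitem{Manuel}
P.~Manuel, \emph{Revisiting path-type covering and partitioning problems},
arXiv:1807.10613 (2018).

\bibitem{MKPA}
P.~Manuel, S.~Klav\v{z}ar, R.~Prabha and A.~Arokiaraj, \emph{The geodesic cover
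problem for butterfly networks}, Fund. Inform. \textbf{194} (2025), no.~3;
arXiv:2210.12675.

\bibitem{McDiarmid}
C.~McDiarmid, \emph{On the method of bounded differences}, Surveys in
Combinatorics 1989, London Math. Soc. Lecture Note Ser. 141, Cambridge
University Press, 1989, 148--188.

\bibitem{PanChang}
J.-J. Pan and G.~J. Chang, \emph{Isometric path numbers of graphs}, Discrete
Math. \textbf{306} (2006), 2091--2096.

\bibitem{Ramras}
M.~Ramras, \emph{Symmetric vertex partitions of hypercubes by isometric trees},
J. Combin. Theory Ser. B \textbf{54} (1992), 239--248.

\bibitem{RRS}
V.~R\"odl, A.~Ruci\'nski and E.~Szemer\'edi, \emph{A Dirac-type theorem for
3-uniform hypergraphs}, Combin. Probab. Comput. \textbf{15} (2006), 229--251.

\end{thebibliography}

\end{document}
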